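\documentclass[preprint,aps,pra,amsmath,amssymb]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Gcl}{\Gamma_{\rm cl}}

\begin{document}

\title{Statistical properties of one dimensional Bose gas:\\ classical fields without a cut-off and with an error bound}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A classical field ensemble with no cut-off is constructed for $N$ bosons with repulsive contact interaction in a one dimensional harmonic trap. We prove that it reproduces the entire quantum canonical state. In the cross-over region $N=T\ln T+O(T)$, with coupling $g=O(1/T)$, the relative entropy of the two states is $O(1/T)$. The distribution of the condensate population, and of any other observable, is then correct up to $O(T^{-1/2})$. A weaker bound extends into the Thomas--Fermi and quasicondensate regimes. We also find the large $T$ limits of the condensate statistics and of all correlation functions.
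\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

A trapped cloud of ultracold atoms does not exchange particles with its surroundings, and the fluctuations of its condensate are sensitive to this constraint. For the ideal gas they are known exactly. For an interacting gas at fixed atom number one relies mostly on approximations whose errors are not known; see the review \cite{review}.

One of them replaces the atomic field by a classical one. Bienias, Paw\l owski, Gajda and Rz\k{a}\.zewski \cite{bienias} applied it to the repulsive one dimensional (1D) gas in a harmonic trap, and obtained the condensate statistics and low order correlation functions by Monte Carlo sampling. Their scheme needs a cut-off, which was fitted to the ideal gas \cite{witkowska} and then postulated to shift by the chemical potential. They noted that it distorts the thermal modes and misses the shot noise. It was later found that the best cut-off depends on the observable, and a regularized field equation was proposed \cite{deuar}. Heller and Strunz \cite{heller} avoided the cut-off by using the Glauber--Sudarshan representation, which is exact for the canonical ideal gas, and added the interaction as a mean field. Sampling of Fock states is a further option \cite{fss}. For the interacting gas, none of these methods comes with a proven error bound.

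Classical fields have also been derived rigorously, mainly in the grand canonical ensemble \cite{lnr15,fkss}. In that ensemble the 1D harmonic trap was treated by Lewin, Nam and Rougerie \cite{lnr18}, and trace norm approximations and counting statistics are known for the mean-field gas on the three dimensional torus \cite{dnn,dnr}. The closest canonical result is due to Dinh and Rougerie \cite{dr}. They proved convergence of the relative free energy and of the density matrices, without a rate, for traps $|x|^s$ with $s>6$ and for a class of interactions that includes attractive ones. They left open the range $2<s\le6$, and also $s\le 2$, where the limiting field has infinite norm. The harmonic trap belongs to the last case.

In this paper we treat the model of \cite{bienias} rigorously. We give a classical field ensemble with no adjustable parameter and bound its distance from the exact $N$-body state. The bound controls all probability distributions at once, including thermal modes and shot noise, and it shows which cut-offs are asymptotically correct. The proof extends to all traps with $s>1$. For these traps it answers the questions of \cite{dr} in the case of contact repulsion.

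The idea of reweighting the Glauber--Sudarshan representation to get a variational state is not ours. It was used in the grand canonical setting by Liang \cite{liang} and, with product states, by L\"u \cite{lu}. It bounds the partition function from below. Our main task is a matching upper bound at fixed $N$ and zero interaction range.

Section \ref{sec:method} defines the ensemble and states the error bound. Section \ref{sec:stats} deals with the condensate and Section \ref{sec:corr} with correlation functions. The longer derivations are in the Appendices.

\section{\label{sec:method}The method}

We use oscillator units, $k_B=1$ and $\beta=1/T$. The Hamiltonian of $N\ge2$ bosons, defined as a quadratic form, is
\begin{equation}
H=H_0+W,\qquad H_0=\sum_{i=1}^N h_i,\qquad W=g\sum_{i<j}\delta(x_i-x_j),\qquad g\ge0 .
\end{equation}
Here $h=\frac12(-\partial_x^2+x^2-1)$ has real eigenfunctions $\phi_k$ with energies $k=0,1,\dots$. The canonical state is $\Gamma=e^{-\beta H}/Z$, and $\Gamma_0$, $Z_0$ refer to $g=0$. The relevant parameters are
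\begin{equation}
m=\frac NT-\ln T,\qquad \gamma=gT,\qquad \lambda=1+\frac{gN^2}{T}.
\end{equation}
The condensate of the ideal gas forms at $m$ of order one.

The classical field is generated in three steps.
\begin{enumerate}
\item Draw independently a uniform phase $\theta$, a number $R>0$ with density $R^Ne^{-R}/N!$, and circular complex Gaussians $\alpha_k$, $k\geq1$, with $\E|\alpha_k|^2=\bar n_k=1/(e^{\beta k}-1)$.
\item Accept the draw if $\sum_{k\ge1}|\alpha_k|^2\le R$, and set
\begin{equation}
\alpha_0=e^{i\theta}\Big(R-\sum_{k\ge1}|\alpha_k|^2\Big)_+^{1/2},\qquad
\psi=\sqrt{\frac NR}\,\sum_{k\ge0}\alpha_k\phi_k .
\end{equation}
An accepted field has $\int|\psi|^2=N$. We write $\E$ for the average over all draws and $\E_0$ for the average over accepted ones.
\item Weight the accepted fields by their interaction energy:
\begin{equation}
D=\frac{\beta g}{2}\Big(1-\frac1N\Big)\int|\psi|^4,\qquad z=\E_0e^{-D},\qquad \E_g[\,\cdot\,]=\frac1z\,\E_0[e^{-D}\,\cdot\,].
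\end{equation}
\end{enumerate}
Let $|N{:}\psi\rangle=(\psi/\sqrt N)^{\otimes N}$. Our approximation to $\Gamma$ is
\begin{equation}
\Gcl=\E_g\,|N{:}\psi\rangle\langle N{:}\psi| .
\end{equation}
For the ideal gas it is exact:
\begin{equation}
\Gamma_0=\E_0\,|N{:}\psi\rangle\langle N{:}\psi| .
\label{eq:free}
\end{equation}
This is a form of the representation used in \cite{heller}, and is checked in Appendix \ref{app:ideal}.

With interactions, the error is governed by the number
\begin{equation}
\Delta=\ln\frac{Z}{zZ_0}.
\end{equation}
To see this, let $S(A\|B)=\Tr A(\ln A-\ln B)$ be the relative entropy. It does not increase under a quantum channel, and it obeys Pinsker's inequality $S(A\|B)\ge\frac12\|A-B\|_1^2$, where $\|\cdot\|_1$ is the trace norm \cite{ohya}. The channel that prepares $|N{:}\psi\rangle$ from $\psi$ maps the two field ensembles to $\Gcl$ and $\Gamma_0$. Hence $S(\Gcl\|\Gamma_0)\le-\E_gD-\ln z$. We also have $\beta\Tr W\Gcl=\E_gD$ and
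\[
S(\Gcl\|\Gamma)=S(\Gcl\|\Gamma_0)+\beta\Tr W\Gcl+\ln(Z/Z_0).
\]
All terms are finite, since $\Gcl\le\Gamma_0/z$. Therefore, for all $N$, $T$ and $g$,
\begin{equation}
\tfrac12\|\Gamma-\Gcl\|_1^2\le S(\Gcl\|\Gamma)\le\Delta .
\label{eq:pinsker}
\end{equation}
Our main result is that $\Delta$ is small.

\begin{theorem}\label{th:main}
For every $M\geq 1$ there are constants $C$ and $T_0$ such that the following holds for $T\ge T_0$.

(a) If $|m|\le M$ and $\gamma\le M$, then $\Delta\le C/T$.

(b) If $m\ge-M$, $N\le T^2$ and $\lambda^7\le T$, then $\Delta\le C(\lambda^7/T)^{1/3}$.
\end{theorem}

The proof is in Appendices \ref{app:smooth}--\ref{app:b}. Part (b) allows large condensates and strong mean fields. For example, $\Delta\to0$ for $N\simeq cT\ln T$ with $c>1$ and $gN$ fixed. The same is true for $N\simeq T^{26/25}$ and $g=T^{-24/25}$. There both the Thomas--Fermi parameter $gN$ and the ratio $T/T_\phi\sim T(gN)^{2/3}/N$ diverge, where $T_\phi$ is the phase coherence temperature. This is the quasicondensate regime of \cite{petrov}.

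\section{\label{sec:stats}Statistics of the 1D condensate}

The condensate wave function is the leading eigenvector of the one-body density matrix. More generally, let $N_\varphi$ count the atoms in any normalized orbital $\varphi$. In the state $|N{:}\psi\rangle$ this number is binomial, so our ensemble predicts
\begin{equation}
P_{\rm cl}(N_\varphi=r)=\binom Nr\,\E_g\big[y^r(1-y)^{N-r}\big],\qquad y=\frac{|\langle\varphi,\psi\rangle|^2}{N}.
\end{equation}
By \eqref{eq:pinsker}, the exact distribution satisfies
\begin{equation}
\sum_{r=0}^N\big|P(N_\varphi=r)-P_{\rm cl}(N_\varphi=r)\big|\le\sqrt{2\Delta}.
\label{eq:tv}
\end{equation}
This holds uniformly in $\varphi$, for the condensate and for thermal modes alike. In case (a) the right side is $O(T^{-1/2})$. The errors in the mean and in the variance of $N_\varphi/T$ are then $O(T^{-1/2}\ln T)$ and $O(T^{-1/2}\ln^2T)$.

At large $T$ the statistics depends on $m$ and $\gamma$ only. Let $\zeta_k$ be independent circular complex Gaussians with $\E|\zeta_k|^2=1$, let $C_E$ be Euler's constant, and put
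\begin{equation}
X=C_E+\sum_{k\ge1}\frac{|\zeta_k|^2-1}{k},\qquad
\xi=e^{i\theta}(m-X)_+^{1/2}\phi_0+\sum_{k\ge1}\frac{\zeta_k}{\sqrt k}\,\phi_k .
\label{eq:xi}
\end{equation}
The field $\xi$ is almost surely in $L^4(\mathbb R)$, though not in $L^2(\mathbb R)$. For $f\in L^2$ the overlap $\langle f,\xi\rangle$ is defined by its mode series. Let $\E_{m,\gamma}$ be the normalized average with the weight
\begin{equation}
\mathbf 1_{X\le m}\,\exp\Big(-\frac\gamma2\int|\xi|^4\Big).
\label{eq:weight}
\end{equation}
This is the Gibbs measure of the Gross--Pitaevskii energy with the renormalized norm $|\langle\phi_0,\xi\rangle|^2+X$ fixed at $m$. A limit of this kind was anticipated in \cite{dr}.

\begin{theorem}\label{th:cond}
Let $T\to\infty$ with $N/T-\ln T\to m\in\mathbb R$ and $gT\to\gamma\in[0,\infty)$. Then
\begin{equation}
Z/Z_0\to\E\big[e^{-\frac\gamma2\int|\xi|^4}\,\big|\,X\le m\big].
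\label{eq:zlim}
\end{equation}
The largest eigenvalue of $\varrho=\E_{m,\gamma}|\xi\rangle\langle\xi|$ is simple, with a positive normalized eigenfunction $\chi$. Up to a phase, the condensate wave function of $\Gamma$ tends to $\chi$ in $L^2$. Its population $N_0$ obeys
\begin{equation}
N_0/T\to|\langle\chi,\xi\rangle|^2
\end{equation}
in distribution and with all moments, where $\xi$ is distributed according to $\E_{m,\gamma}$.
\end{theorem}

We can now test the ensemble of \cite{bienias}. It keeps the modes $k\le K$, imposes $\sum_{k=0}^K|\alpha_k|^2=N$, and gives the field $\sum_k\alpha_k\phi_k$ the Boltzmann weight of its Gross--Pitaevskii energy.

\begin{corollary}\label{cor:cut}
In the limit of Theorem \ref{th:cond}, let $K/T\to c\in(0,\infty)$. The field of the cut-off ensemble, divided by $\sqrt T$, converges in law to that of $\E_{m-\ln c,\gamma}$. Its rescaled condensate population converges accordingly. The limiting field law equals the quantum one if and only if $c=1$.
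\end{corollary}

The rule $K=T+\mu$ postulated in \cite{bienias} is thus asymptotically exact, and so is any rule $K=T+o(T)$. Any other value of $c$ acts as a change of the atom number by $-T\ln c$. Both statements of this Section are proved in Appendix \ref{app:limit}.

\section{\label{sec:corr}Correlation functions of the 1D Bose gas}

Normally ordered correlation functions of order $j$ are the kernels of
\[
\rho^{(j)}=\frac{N!}{(N-j)!}\Tr_{j+1,\dots,N}\Gamma .
\]
A partial trace does not increase the trace norm, so \eqref{eq:pinsker} gives
\begin{equation}
\Big\|\rho^{(j)}-\frac{N!}{(N-j)!\,N^j}\,\E_g|\psi^{\otimes j}\rangle\langle\psi^{\otimes j}|\Big\|_1\le N^j\sqrt{2\Delta}.
\label{eq:rdm}
\end{equation}

\begin{theorem}\label{th:corr}
In the limit of Theorem \ref{th:cond}, for every fixed $j$,
\begin{equation}
T^{-j}\rho^{(j)}\to\E_{m,\gamma}|\xi^{\otimes j}\rangle\langle\xi^{\otimes j}|
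\label{eq:rlim}
\end{equation}
in the Hilbert--Schmidt norm, that is, as kernels in $L^2(\mathbb R^{2j})$.
\end{theorem}

Experiments on density fluctuations count the atoms $N_I$ in a pixel $I$ \cite{esteve}. In the state $\Gcl$, given $\psi$, the atoms are independent points with density $|\psi|^2/N$. With $n_I=\int_I|\psi|^2$ we get
\begin{equation}
\Var_{\rm cl}N_I=\Var_g n_I+\E_g\big[n_I(1-n_I/N)\big].
\end{equation}
The second term is the shot noise that is absent in \cite{bienias}. The bound \eqref{eq:tv} holds for the joint distribution of counts in any family of pixels, however small. In particular it covers pixels that hold about one atom.

The harmonic shape of the trap is not essential.

\begin{theorem}\label{th:traps}
Take the trap $|x|^s$ with $s>1$, with levels shifted so that $0=e_0<e_1<\dots$. Replace the energy $k$ by $e_k$ in $\bar n_k$ and in \eqref{eq:xi}, and omit $C_E$. Let $T\to\infty$ with $gT\to\gamma\in[0,\infty)$ and
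\[
\frac1T\Big(N-\sum_{k\ge1}\bar n_k\Big)\to m\in\mathbb R,\qquad m>-\sum_{k\ge1}\frac1{e_k}.
\]
Then $\Delta=O(T^{-1}+T^{1/s-3/2})$, and \eqref{eq:zlim} and \eqref{eq:rlim} hold. For $s>2$, \eqref{eq:rlim} holds in trace norm.
\end{theorem}

For $s\le2$ every real $m$ is allowed. For $s>2$ the condition says that $N/T$ tends to a positive constant, as in \cite{dr}. Theorems \ref{th:corr} and \ref{th:traps} are proved in Appendices \ref{app:limit} and \ref{app:traps}.

\section{\label{sec:concl}Conclusions}

We have shown that the canonical state of the trapped, weakly repulsive 1D Bose gas is close in trace norm to an explicit mixture of product states. The mixture needs no cut-off. It describes the condensate, the thermal modes and the shot noise with one error bound, and it justifies the cut-off of \cite{bienias} at leading order.

The results are asymptotic. We have not evaluated the constants, so the theorems do not certify a numerical accuracy for a given sample of a few hundred atoms. We do not claim that the exponents are optimal. Attractive interactions and temperatures far above the cross-over ($m\to-\infty$) are not covered.

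\appendix

\section{\label{app:ideal}The ideal gas and moments of the field}

In Appendices \ref{app:ideal}--\ref{app:b} the estimates assume $m\ge-M$ and $T$ large, so that $N\ge T$. Positive constants $C,c$ depend only on $M$ and on the order of the moment considered. We write $n=|\psi|^2$ and $q=e^{-\beta}$, and $p$ is the acceptance probability.

The phases of the $\alpha_k$ are independent and uniform. Hence the right side of \eqref{eq:free} is diagonal in the occupation numbers $(l_k)$, $\sum_kl_k=N$. With $r_k=|\alpha_k|^2$, its diagonal element is
\[
\E_0\Big[\frac{N!}{R^{N}}\prod_{k\geq0}\frac{r_k^{l_k}}{l_k!}\Big].
\]
Insert the density of $R$ and change the variable from $R$ to $r_0\ge0$. The element becomes
\[
\frac1p\int_0^\infty\frac{r_0^{l_0}e^{-r_0}}{l_0!}\,dr_0\;\prod_{k\ge1}\E\frac{r_k^{l_k}e^{-r_k}}{l_k!}
=\frac1p\prod_{k\ge1}(1-q^k)\,q^{kl_k}.
\]
This is proportional to the Boltzmann weight, which proves \eqref{eq:free}.

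Sum over $(l_k)$ and use $Z_0=\prod_{l=1}^N(1-q^l)^{-1}$. This gives $p=\prod_{l>N}(1-q^l)$. Since $Tq^N=e^{-m}$,
\begin{equation}
-\ln p\le\frac{Tq^N}{1-q^N}\le2e^M .
\label{eq:p}
\end{equation}
So $\E_0Y\le C\,\E Y$ for every $Y\ge0$.

Next we need
\begin{equation}
\beta\sum_{k\ge1}\bar n_k=\ln T+C_E+o(1).
\label{eq:nc}
\end{equation}
Indeed, $\sum_kq^k/k=\ln T+o(1)$, and the remainder is a Riemann sum for $\int_0^\infty[(e^x-1)^{-1}-e^{-x}/x]\,dx=C_E$.

Put $L=1+|m|$. By \eqref{eq:nc}, $R-\sum_{k\ge1}r_k$ has mean $O(LT)$. Its variance is $N+1+\sum\bar n_k^2=O(L^2T^2)$. It is a quadratic polynomial in Gaussian variables, because $R$ is a sum of $N+1$ unit exponentials. For Gaussian polynomials of bounded degree, all $L^r$ norms with $r<\infty$ are equivalent \cite{jansonbook}. Hence $|\alpha_0|^2$ is $O(LT)$ in every such norm. Also $\E(N/R)^r=N^r(N-r)!/N!\le2^r$ for integers $r\le N/2$.

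Let $\|\cdot\|_{(r)}$ be the $L^r$ norm with respect to $\E_0$. H\"older's inequality and $\bar n_k\le T/k$ now give
\begin{equation}
\|n(x)\|_{(r)}\le CLT\,b(x),\qquad \big\||\psi'(x)|^2\big\|_{(r)}\le C\,d(x),
\label{eq:mom}
\end{equation}
where
\[
b=\phi_0^2+\sum_{k\ge1}\frac{\phi_k^2}{k},\qquad d=LT\phi_0'^2+\sum_{k\ge1}\bar n_k\phi_k'^2 .
\]
These functions satisfy
\begin{equation}
b\in L^2\cap L^\infty,\qquad \int d\le C(LT+T^2).
\label{eq:bd}
\end{equation}
The second claim follows from $\int\phi_k'^2=k+\frac12$ and $\sum k\bar n_k\le\pi^2T^2/6$. For the first, use $b(x)\le2\int_0^\infty e^{-t}e^{-th}(x,x)\,dt$ and Mehler's formula
\[
e^{-th}(x,x)=[\pi(1-e^{-2t})]^{-1/2}e^{-x^2\tanh(t/2)}.
\]
Its $L^\infty$ and $L^2$ norms in $x$ are at most $C(1+t^{-1/2})$ and $C(1+t^{-3/4})$, and both are integrable at $t=0$.

Finally, Jensen's inequality and $L\le CN/T$ give
\begin{equation}
-\ln z\le\E_0D\le C\gamma L^2\le C\lambda .
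\label{eq:z}
\end{equation}

\section{\label{app:smooth}Smoothing of the interaction}

Fix a smooth even function $0\le w\le1$, supported in $[-1,1]$, with integral one. Let $w_\eta(x)=w(x/\eta)/\eta$. Define $W_\eta$ and $Z_\eta$ by replacing $\delta$ with $w_\eta$.

We write $\langle\cdot\rangle_\psi$ for the average over $N$ independent points of density $n/N$, and set $D_\eta=\langle\beta W_\eta\rangle_\psi$. Then
\begin{equation}
0\le D-D_\eta=\frac{\beta g}4\Big(1-\frac1N\Big)\iint w_\eta(x-y)\,[n(x)-n(y)]^2\le\beta g\eta^2\int n|\psi'|^2 .
\label{eq:DD}
\end{equation}
The Golden--Thompson inequality $\Tr e^{-A-B}\le\Tr e^{-A}e^{-B}$ \cite{simon}, together with \eqref{eq:free}, yields
\begin{equation}
Z_\eta/Z_0\le\E_0Q,\qquad Q=\langle e^{-\beta W_\eta}\rangle_\psi .
\label{eq:GT}
\end{equation}

In any bosonic state with mean kinetic energy $E_{\rm kin}$ one has
\begin{equation}
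\big|\langle W_\eta\rangle^{1/2}-\langle W\rangle^{1/2}\big|\le(gN\eta E_{\rm kin})^{1/2}.
\label{eq:form}
\end{equation}
For a pure state $\Psi$, let $\sigma(r)$ be the $L^2$ norm of $\Psi(x_2+r,x_2,\dots,x_N)$. Then $\langle W_\eta\rangle=g\binom N2\int w_\eta\sigma^2$ and $\langle W\rangle=g\binom N2\sigma(0)^2$. Moreover
\[
|\sigma(r)-\sigma(0)|^2\le|r|\,\|\partial_1\Psi\|^2=2|r|E_{\rm kin}/N .
\]
The triangle inequality gives \eqref{eq:form}, for mixtures as well.

By \eqref{eq:form} and the min-max principle, at fixed $N$ each eigenvalue of $H_0+W_\eta$ tends to the corresponding eigenvalue of $H$ as $\eta\to0$. These eigenvalues are bounded below by those of $H_0$. Thus $Z_\eta\to Z$ by dominated convergence.

\section{\label{app:a}Proof of Theorem \ref{th:main}(a)}

Here $L\le C$ and $g\le M\beta$, and $z\ge c$ by \eqref{eq:z}. It suffices to show that $Z/Z_0\le z+C\beta$. We choose $\eta=\beta$.

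Averages over the field are estimated by H\"older's inequality with \eqref{eq:mom} and \eqref{eq:bd}. We also use the following bound, valid for a symmetric kernel $\kappa$:
\begin{equation}
\Var_\psi\sum_{i<j}\kappa(x_i,x_j)\le\frac12\iint|\kappa(x,y)|^2n(x)n(y)+\int n(x)\Big|\int\kappa(x,y)n(y)\,dy\Big|^2dx .
\label{eq:var}
\end{equation}
It holds because only equal pairs and pairs with one common point are correlated.

\emph{The smoothed gas.} Expand $e^{-y}$ around $y=D_\eta$. Its second derivative is at most one for $y\ge0$, so
\[
Q\le e^{-D_\eta}+\tfrac12\Var_\psi(\beta W_\eta)\le e^{-D}+(D-D_\eta)+\tfrac12\Var_\psi(\beta W_\eta).
\]
By \eqref{eq:DD}, $\E_0(D-D_\eta)\le C\beta^2\eta^2T^3=C\beta$. By \eqref{eq:var},
\[
\E_0\Var_\psi(\beta W_\eta)\le C\beta^4\big(T^2\eta^{-1}\|b\|_2^2+T^3\|b\|_\infty\|b\|_2^2\big)\le C\beta .
\]
So \eqref{eq:GT} gives
\begin{equation}
Z_\eta/Z_0\le z+C\beta .
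\label{eq:a1}
\end{equation}

\emph{Removing the smoothing.} Let $0<\eta'<\eta$ and $B=W_{\eta'}-W_\eta$. The Feynman--Kac formula \cite{simon}, summed over permutations, provides a probability measure on $N$-particle paths such that
\[
\Tr e^{-\beta(H_0+U)}=Z_0\,\E_{\rm path}\exp\Big(-\int_0^\beta U\,dt\Big)
\]
for every bounded continuous symmetric potential $U$. Both smoothed interactions are nonnegative. Therefore
\begin{equation}
|Z_{\eta'}-Z_\eta|\le Z_0\sqrt J,\qquad J=\E_{\rm path}\Big(\int_0^\beta B\,dt\Big)^2 .
\label{eq:a2}
\end{equation}

Let $\Psi_\nu$ be the eigenstates of $H_0$, with energies $E_\nu$ and probabilities $P_\nu=e^{-\beta E_\nu}/Z_0$. Differentiating $\Tr e^{-\beta(H_0+uB)}$ twice at $u=0$ expresses $J$ as a Duhamel two-point function:
\[
J=\beta^2\sum_{\nu,\nu'}|B_{\nu'\nu}|^2\tau_{\nu\nu'},\qquad \tau_{\nu\nu'}=\frac{P_\nu-P_{\nu'}}{\beta(E_{\nu'}-E_\nu)} .
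\]
For equal energies $\tau_{\nu\nu'}=P_\nu$. Note that $\tau_{\nu\nu'}\le P_\nu$ when $E_\nu\le E_{\nu'}$.

Let $f$ be the even function supported in $[-\eta,\eta]$ with $f''=w_{\eta'}-w_\eta$. Uniformly in $\eta'$, it satisfies $|f'|\le\frac12$ and $\int|f|\le\eta^2/2$. Define
\[
F=g\sum_{i<j}f(x_i-x_j),\qquad G=\nabla F\cdot\nabla .
\]
Then $B=\frac12\nabla^2F=-[H_0,F]-G$, that is,
\[
B_{\nu'\nu}=-(E_{\nu'}-E_\nu)F_{\nu'\nu}-G_{\nu'\nu}.
\]
By symmetry, $J$ is at most twice the sum restricted to $E_\nu\le E_{\nu'}$. Hence
\begin{align}
J&\le4\beta\sum_{E_\nu\le E_{\nu'}}(E_{\nu'}-E_\nu)(P_\nu-P_{\nu'})|F_{\nu'\nu}|^2+4\beta^2\sum_\nu P_\nu\|G\Psi_\nu\|^2\nonumber\\
&=2\beta\,\E_0\langle|\nabla F|^2\rangle_\psi+4\beta^2\,\E_0\big\|G|N{:}\psi\rangle\big\|^2 .
\label{eq:J}
\end{align}
The last step uses \eqref{eq:free} and the sum rule
\[
\sum_{\nu'}(E_{\nu'}-E_\nu)|F_{\nu'\nu}|^2=\tfrac12\langle\Psi_\nu,|\nabla F|^2\Psi_\nu\rangle .
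\]
The singular function $f''$ no longer appears in \eqref{eq:J}.

For the first term, with $*$ denoting convolution,
\[
\E_0\langle|\nabla F|^2\rangle_\psi\le g^2\,\E_0\!\int n\,\big[f'^2*n+(f'*n)^2\big]\le C\beta^2(\eta T^2+\eta^2T^3)\le C\beta .
\]

For the second term, $G$ multiplies $|N{:}\psi\rangle$ by $\sum_{i<j}\kappa(x_i,x_j)$, where
\[
\kappa(x,y)=gf'(x-y)\Big[\frac{\psi'(x)}{\psi(x)}-\frac{\psi'(y)}{\psi(y)}\Big].
\]
We set $\psi'/\psi=0$ on the zero set of $\psi$, where $\psi'=0$ almost everywhere. The squared norm in \eqref{eq:J} is the squared modulus of the mean of this sum plus its variance. The modulus of the mean is at most
\[
g\Big|\int\bar\psi\psi'\,(f'*n)\Big|=g\Big|\int\bar\psi\psi'\,(f*n')\Big|\le g\eta^2\int n|\psi'|^2 .
\]
The norm $\|\cdot\|_{(2)}$ of the last expression is at most $C\beta\eta^2T^3=C$. By \eqref{eq:var}, the variance is at most
\[
2g^2\int\Big[|\psi'|^2\,(f'^2*n)+|\psi'|^2\,(f'*n)^2+n\,|f'*(\bar\psi\psi')|^2\Big].
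\]
Use $|f'*(\bar\psi\psi')|^2\le\eta\,|f'|*(n|\psi'|^2)$ in the last term. The average of the variance is then at most $C\beta^2(\eta T^3+\eta^2T^4)\le C$.

Thus $J\le C\beta^2$, uniformly in $\eta'$. Letting $\eta'\to0$ in \eqref{eq:a2} and using \eqref{eq:a1} gives $Z/Z_0\le z+C\beta$. \hfill$\square$

\section{\label{app:b}Proof of Theorem \ref{th:main}(b)}

Now $z$ may be very small, so the errors must be multiplicative. We choose $\eta=T^{-5/3}$. Since $N\ge T$, we have $gT\le gN\le\lambda$.

\emph{Removing the smoothing.} By \eqref{eq:pinsker} and \eqref{eq:z},
\[
S(\Gamma\|\Gamma_0)+\beta\Tr W\Gamma=-\ln(Z/Z_0)\le-\ln z\le C\lambda .
\]
Both terms on the left are nonnegative. Let $\Gamma_0'$ and $Z_0'$ describe the ideal gas at temperature $2T$. Then
\[
0\le S(\Gamma\|\Gamma_0')=S(\Gamma\|\Gamma_0)-\tfrac12\beta\Tr H_0\Gamma+\ln(Z_0'/Z_0).
\]
Here $Z_0\ge1$ and $\ln Z_0'\le\pi^2T/3$. So the state $\Gamma$ has $E_{\rm kin}\le\Tr H_0\Gamma+N/2\le CT^2$. The Gibbs variational principle for $H_0+W_\eta$, with trial state $\Gamma$, and \eqref{eq:form} give
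\begin{equation}
\ln(Z/Z_\eta)\le\beta\Tr(W_\eta-W)\Gamma\le C\lambda\big(\sqrt{\eta T}+\eta T\big)\le C\lambda T^{-1/3}.
\label{eq:b1}
\end{equation}

\emph{An exponential bound.} We claim that
\begin{equation}
Q\le e^{-A},\qquad A=(1-\beta g/\eta)D_\eta-N(\beta g\|n\|_\infty)^2 .
\label{eq:b2}
\end{equation}
The argument is modelled on the proof of Janson's inequality \cite{janson}. We may assume $A>0$, since $Q\le1$.

Put $y_{ij}=\beta gw_\eta(x_i-x_j)\le\beta g/\eta$ and $Y=\sum_{i<j}y_{ij}$. Let $Y'$ be the part of $Y$ that involves neither $x_1$ nor $x_2$. For $0\le t\le1$,
\[
-\frac d{dt}\langle e^{-tY}\rangle_\psi\ge\binom N2\Big\langle y_{12}\Big[1-y_{12}-\sum_{j\ge3}(y_{1j}+y_{2j})\Big]e^{-tY'}\Big\rangle_\psi .
\]
Averaging $y_{12}y_{1j}$ first over $x_2$ and then over $x_1$ gives at most $(\beta g\|n\|_\infty/N)^2$. The same bound holds for $y_{12}y_{2j}$. The right side is therefore at least $A\langle e^{-tY'}\rangle_\psi\ge A\langle e^{-tY}\rangle_\psi$. Integration over $t$ proves \eqref{eq:b2}.

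\emph{Typical fields.} For accepted draws,
\[
\int|\psi'|^2\le N+2\frac NR\sum_kk|\alpha_k|^2 .
\]
The probability that $R<N/2$ is at most $e^{-cN}$, by Chernoff's bound. Furthermore
\[
\E\exp\Big(\frac\beta2\sum_kk|\alpha_k|^2\Big)=\prod_{k\geq1}\Big(1-\frac{\beta k\bar n_k}2\Big)^{-1}\le e^{\pi^2T/6},
\]
so $\sum_kk|\alpha_k|^2>6T^2$ has probability at most $e^{-T}$. By \eqref{eq:p}, we get $\int|\psi'|^2\le25T^2$ except on a set of accepted fields of probability at most $Ce^{-cT}$.

Outside that set,
\[
\|n\|_\infty^{3/2}\le\frac32\int n|\psi'|\le CT\Big(\int n^2\Big)^{1/2}.
\]
Since $\beta g\int n^2\le4D$, it follows that $\beta g\|n\|_\infty\le Cg^{2/3}D^{1/3}$. Using also \eqref{eq:DD}, we obtain
\[
N(\beta g\|n\|_\infty)^2\le C\lambda^{4/3}T^{-1/3}D^{2/3},\qquad D-D_\eta\le CT^{-4/3}D^{1/3},\qquad \frac{\beta g}\eta\le\lambda T^{-1/3}.
\]
So $A\ge(1-\varepsilon)D-\varepsilon$, where $\varepsilon=C\lambda^{4/3}T^{-1/3}\le CT^{-1/7}<1$. Jensen's inequality and \eqref{eq:z} give
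\[
\E_0Q\le e^{\varepsilon}z^{1-\varepsilon}+Ce^{-cT}\le z\big(e^{C\varepsilon\lambda}+Ce^{C\lambda-cT}\big).
\]
Together with \eqref{eq:GT} and \eqref{eq:b1}, this yields $\Delta\le C\lambda^{7/3}T^{-1/3}$. \hfill$\square$

\section{\label{app:limit}The limit of large temperature}

\emph{The field.} Realize the amplitudes as $\alpha_k=\sqrt{\bar n_k}\,\zeta_k$, and put $t_k=\beta\bar n_k$. By \eqref{eq:nc},
\begin{equation}
0\le t_k\le\frac1k,\qquad t_k\to\frac1k,\qquad \beta N-\sum_kt_k\to m-C_E .
\label{eq:tk}
\end{equation}
Also $\beta(R-N)\to0$ in mean square. Hence $\beta(R-\sum_{k\geq1}|\alpha_k|^2)\to m-X$ in mean square. The variable $X$ has a density, so the indicator of acceptance tends to $\mathbf 1_{X\le m}$ in probability. The event $X\le m$ has positive probability by \eqref{eq:p}. Next,
\[
\E\int\Big|\sum_k(\sqrt{t_k}-k^{-1/2})\zeta_k\phi_k\Big|^4=2\int\Big[\sum_k(\sqrt{t_k}-k^{-1/2})^2\phi_k^2\Big]^2\to0,
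\]
by dominated convergence with the bound $b^2$. The same computation with $t_k=0$ shows that $\xi\in L^4$. Therefore $\psi/\sqrt T\to\xi$ in $L^4(\mathbb R)$, in probability.

It follows that $z$ tends to the right side of \eqref{eq:zlim}, which is positive. Since $\Delta\to0$, this proves \eqref{eq:zlim}. The density of $\E_g$ with respect to $\E$ stays bounded, and it converges in probability to the normalized weight \eqref{eq:weight}.

If $f_T\to f$ in $L^2$, then $\langle f_T,\psi\rangle/\sqrt T\to\langle f,\xi\rangle$ in probability. All its moments stay bounded, as in Appendix \ref{app:ideal}. So joint distributions and joint moments of such overlaps under $\E_g$ converge to those under $\E_{m,\gamma}$.

\emph{Proof of Theorem \ref{th:corr}.} By \eqref{eq:rdm} and Theorem \ref{th:main}(a), it suffices to treat
\[
A_T=T^{-j}\,\E_g|\psi^{\otimes j}\rangle\langle\psi^{\otimes j}|,
\]
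because $(N/T)^j\sqrt\Delta\to0$. We have just shown that the matrix elements of $A_T$ in the oscillator basis converge. We claim that
\begin{equation}
0\le A_T\le C\,\Omega,\qquad \Omega=[(h+1)^{-1}]^{\otimes j}.
\label{eq:dom}
\end{equation}

Write $\psi=\sqrt{N/R}\,(\alpha_0\phi_0+u)$ and expand $\langle f,\psi^{\otimes j}\rangle$ into $2^j$ terms. Each has the form $(N/R)^{j/2}\alpha_0^{j-r}\langle\tilde f,u^{\otimes r}\rangle$, where $\tilde f$ is $f$ contracted with $\phi_0$ in $j-r$ variables. Wick's theorem and $\bar n_k\le2T/(k+1)$ give
\[
\E|\langle\tilde f,u^{\otimes r}\rangle|^2\le r!\,(2T)^r\langle f,\Omega f\rangle .
\]
H\"older's inequality and the moment bounds of Appendix \ref{app:ideal} then give \eqref{eq:dom}.

The operator $\Omega$ is Hilbert--Schmidt. For a finite rank spectral projection $\Pi$ of $\Omega$, \eqref{eq:dom} implies, in Schatten norms,
\[
\|(1-\Pi)A_T\|_2\le C\|(1-\Pi)\Omega^{1/2}\|_4\,\|\Omega^{1/2}\|_4 .
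\]
This tends to zero as $\Pi\to1$, uniformly in $T$. Convergence of matrix elements therefore implies \eqref{eq:rlim}. \hfill$\square$

\emph{Proof of Theorem \ref{th:cond}.} The kernel $\varrho(x,y)$ has three properties. It is continuous, because the Green function of $h+1$ is continuous and so $\xi(x)$ is continuous in mean square. It is nonnegative, because the kernels $\rho^{(1)}$ are nonnegative by the Feynman--Kac formula. It is strictly positive on the diagonal, because $\theta$ is uniform and $\phi_0>0$, so that $\xi(x)\ne0$ almost surely when $X<m$.

Let $f$ be a real leading eigenfunction. It is continuous, by the mean square continuity of $\xi$. Since the kernel is nonnegative, $|f|$ is also a leading eigenfunction. If $f(x)=0$, then $\int\varrho(x,y)|f(y)|\,dy=0$, so $f$ vanishes near $x$. The zero set of $f$ is thus open and closed, hence empty. Two such eigenfunctions cannot be orthogonal, so the eigenvalue is simple.

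Theorem \ref{th:corr} with $j=1$ now shows that the condensate wave function $\chi_T$ converges to $\chi$. The factorial moments of $N_0$ are $\langle\chi_T^{\otimes j},\rho^{(j)}\chi_T^{\otimes j}\rangle$, so all moments of $N_0/T$ converge. In the state $\Gcl$, given $\psi$, the variable $N_0/T$ has mean $|\langle\chi_T,\psi\rangle|^2/T$ and variance at most $N/T^2\to0$. With \eqref{eq:tv}, this gives convergence in distribution. \hfill$\square$

\emph{Proof of Corollary \ref{cor:cut}.} Integrate the constraint of the cut-off ensemble over $|\alpha_0|^2$. The result is our construction with $R=N$ and $t_k=\mathbf 1_{k\le K}/k$, and without the factor $1-1/N$ in $D$. Then \eqref{eq:tk} holds with $m-\ln c$ in place of $m$. The above arguments for the field and for $A_T$ apply unchanged. Under $\E_{m,\gamma}$ one has $|\langle\phi_0,\xi\rangle|^2+X=m$ almost surely, and $X$ is a function of $\xi$. Different values of $m$ therefore give different laws. \hfill$\square$

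\section{\label{app:traps}Other traps}

The proof of \eqref{eq:free} holds for any spectrum with $\sum\bar n_k<\infty$. We check the remaining inputs of Appendices \ref{app:a} and \ref{app:limit}.

Weyl's law states that $e_k$ is of order $k^{2s/(s+2)}$. It gives
\[
\sum_{k\geq1} e_k^{-2}<\infty,\qquad N=o(T^2),\qquad \sum_{k\geq1} e_k\bar n_k\le CT^{3/2+1/s}.
\]
As before, $\beta(R-\sum_{k\geq1}|\alpha_k|^2)\to m-X$ in mean square, so $p$ tends to the probability that $X\le m$. This probability is positive. Indeed, choose $\varepsilon>0$ and $K$ with $\sum_{k=1}^K1/e_k>2\varepsilon-m$. The events $\sum_{k\le K}|\zeta_k|^2/e_k<\varepsilon$ and $\sum_{k>K}(|\zeta_k|^2-1)/e_k<\varepsilon$ are independent, have positive probability, and together imply $X<m$.

So \eqref{eq:mom} holds with $b=\phi_0^2+\sum_{k\geq1}\phi_k^2/e_k$. The diagonal of the Green function of $-\partial_x^2+2|x|^s$ lies in $L^r$ for $\max(1,2/s)<r\le\infty$ (\cite{lnr18}, proof of Lemma 3.2). Hence $b\in L^2\cap L^\infty$. The only change in \eqref{eq:bd} is
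\[
\int d\le C\vartheta T^2,\qquad\vartheta=1+T^{1/s-1/2}.
\]
Appendix \ref{app:a} then gives $\E_0(D-D_\eta)\le C\vartheta\beta$ and $J\le C\vartheta^2\beta^2$. Thus $\Delta\le C\vartheta/T$.

Appendix \ref{app:limit} now yields \eqref{eq:zlim} and the convergence of $A_T$. For $s>2$, $N/T$ is bounded and $\Omega$ is trace class. Then \eqref{eq:rdm} and \eqref{eq:dom} give \eqref{eq:rlim} in trace norm.

For $s\le2$ we localize. The Feynman--Kac formula bounds the nonnegative kernel of $\Gamma$ pointwise by $Z_0/Z\le C$ times the kernel of $\Gamma_0$. The same bound follows for the density matrices. The rescaled free density matrices converge in $L^2$, by the case $g=0$ of the result for $A_T$. So the kernels $T^{-j}\rho^{(j)}$ are uniformly small in $L^2$ outside $I^{2j}$, if the bounded interval $I$ is large enough.

A $j$-body observable of norm one supported in $I^j$ gives an $N$-body operator that commutes with $N_I$ and is bounded by $N_I^j$. By \eqref{eq:mom} and the kernel bound, $\langle N_I^{j+1}\rangle\le C_IT^{j+1}$ in both $\Gamma$ and $\Gcl$. Split according to whether $N_I\le aT$. The rescaled density matrices of the two states, restricted to $I^j$, then differ in trace norm by at most $a^j\sqrt{2\Delta}+2C_I/a$. Letting $T\to\infty$, then $a\to\infty$, and then $I\to\mathbb R$ proves \eqref{eq:rlim}. \hfill$\square$

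\end{document}
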